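\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\e{\varepsilon}
\def\Gr{\mathrm{Gr}}
\def\P{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Density of the stability zones in Novikov's problem for functions with any number of quasiperiods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the level lines of a smooth periodic function on $\R^N$ restricted to two-dimensional planes. A direction of planes lies in a stability zone if open level lines exist on an interval of levels, run along straight strips orthogonal to an integer vector, and keep these properties under perturbation. The zones were known to be dense, for generic functions, when $N=3$ and $N=4$. We prove that they are dense for every $N\ge4$ and for every function outside a set which is both meagre and null in the sense of prevalence. This answers, for generic families, a question of Dynnikov, Maltsev and Novikov.
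\end{abstract}


\section{Introduction}

This paper deals with the global geometry of the level lines of quasiperiodic functions of two variables, that is, of the restrictions
\begin{equation}\label{qp}
f=F|_{z+\Pi},\qquad F\in C^\infty(\T^N),\quad \Pi\in\Gr,\quad z\in\R^N.
\end{equation}
Here $\T^N=\R^N/\Z^N$, functions on $\T^N$ are identified with periodic functions on $\R^N$, and $\Gr$ is the Grassmannian of two-dimensional linear subspaces of $\R^N$. The integer $N$ is the number of quasiperiods.

The description of the unbounded, or \emph{open}, level lines of~\eqref{qp} is known as Novikov's problem~\cite{N82}. When $N=3$, these lines are the semiclassical trajectories of electrons in a metal placed in a magnetic field. Larger values of $N$ occur for planar quasicrystals and for superpositions of periodic potentials. We refer to~\cite{DMN} for a survey.

The case $N=3$ is well understood since the works of Zorich~\cite{Z} and Dynnikov~\cite{D97,D99}. For a generic $F$, there is a dense union of \emph{stability zones} in $\Gr$. In each zone, the open lines follow straight strips which are orthogonal to a fixed integer vector. Outside the zones, open lines may wander chaotically~\cite{D97}. The study of the case $N=4$ was begun by Novikov~\cite{N99}. Dynnikov and Novikov~\cite{DN} then proved that, for $F$ in an open dense subset of $C^\infty(\T^4)$, the level lines lie in such strips for an open dense set of planes.

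Much less is known for $N\ge5$. The general results of~\cite{DMN,M23} concern the set of levels which carry open lines or large closed lines. Dynnikov, Maltsev and Novikov point out in~\cite[Section~1]{DMN} that stable examples exist for every $N$, and they state as an open question whether these are dense in smooth families when $N>4$. The answer is not clear a priori, since a function with many quasiperiods resembles a random potential, for which open lines are expected at a single level only.

Our purpose is to show that density holds for all $N$. We use the following notion of stability.

\begin{definition}\label{def:stable}
A pair $(F,\Pi)$ is \emph{stable} if there are a primitive vector $k\in\Z^N$, a number $w>0$ and a nonempty open interval $I$ with the following property. For every smooth $F'$ uniformly close enough to $F$ and every $\Pi'$ close enough to $\Pi$, the set $\Pi'\cap k^\perp$ is a line $\R\theta$, and each function $f=F'|_{z+\Pi'}$, $z\in\R^N$, satisfies:
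\begin{itemize}
\item[$(i)$] every connected component of every level set of $f$ lies in a strip of width $w$ parallel to $\theta$;
\item[$(ii)$] for every $c\in I$, the set $\{f=c\}$ has an unbounded component;
\item[$(iii)$] if $c$ is a regular value of $f$, then every unbounded component of $\{f=c\}$ has a parametrization $\gamma:\R\to z+\Pi'$ such that $\gamma(t)-t\theta$ is bounded.
\end{itemize}
We denote by $\mathcal Z(F)$ the set of planes $\Pi$ such that $(F,\Pi)$ is stable.
\end{definition}

The set $\mathcal Z(F)$ is open. The vector $k$ is determined up to sign and is locally constant on it.

Some functions have to be excluded: for instance, $\mathcal Z(F)$ is empty if $F$ is supported in a small ball of $\T^N$. To measure the exceptional set, let $\P_d$ be the space of real trigonometric polynomials with frequencies of norm at most $d$.

\begin{definition}\label{def:null}
A subset of $C^\infty(\T^N)$ is \emph{negligible} if it is covered by countably many Borel sets, each of which meets all translates of some space $\P_d$ in sets of Lebesgue measure zero.
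\end{definition}

The complement of a negligible set is prevalent in the sense of~\cite{HSY}. More concretely, add to a fixed smooth function a smooth random Fourier series whose real coefficients are independent and have densities. By Fubini's theorem, the sum avoids any given negligible set almost surely. Since the coefficients may be as small as we wish, a negligible set has a dense complement.

Our main result is the following.

\begin{theorem}\label{th:main}
Let $N\ge4$. The functions $F\in C^\infty(\T^N)$ for which $\mathcal Z(F)$ is dense in $\Gr$ form a dense $G_\delta$ set, whose complement is negligible.
\end{theorem}

\begin{corollary}\label{cor:families}
Let $N\ge4$. The stable pairs form an open dense subset of $C^\infty(\T^N)\times\Gr$. Moreover, for a residual set of smooth families $u\mapsto(F_u,\Pi_u)$, with $u$ in a closed ball of any finite dimension, the pair $(F_u,\Pi_u)$ is stable for an open dense set of parameters $u$.
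\end{corollary}

As in~\cite{Z,N99,DN}, the proof starts from a rational plane and perturbs it on very different scales. However, we do not describe the foliation of a level hypersurface. We only keep track of two \emph{barriers}, that is, two almost straight parallel paths such that $F$ is strictly smaller on the first one than on the second one. At first their direction is rational. We then raise, one unit at a time, the dimension of the subtorus which this direction fills. When the dimension reaches $N-1$, the pair is stable.

At each step, the plane is approximated by closed tori with one very long period. On each torus, sublevel and superlevel sets have their own percolation threshold, and we need a gap between two such thresholds which does not close as the period grows. As long as one coordinate of $\T^N$ is unused, a small function of this coordinate creates the gap. The main difficulty is the last step, where no such coordinate is left. There we show that a localized change of $F$ affects the large-scale connections through at most one saddle, whereas two are needed to pass both thresholds at once.

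\begin{remark}{\rm
Theorem~\ref{th:main} is new for $N\ge5$. For $N=4$ it gives another proof of density, but, unlike~\cite{DN}, it does not provide an open set of functions $F$. It also does not decide whether a prescribed function, such as $\sum_i\cos2\pi z_i$, is exceptional. On the other hand, rapidly decaying random coefficients show that any real analytic function can be made nonexceptional by an arbitrarily small analytic perturbation.}
\end{remark}

\paragraph{Outline.} Section~2 introduces the barriers, shows that they imply stability, and explains how to obtain them from periodic approximations. Section~3 provides the gap which is needed in the last step. Theorem~\ref{th:main} and Corollary~\ref{cor:families} are proved in Section~4.


\section{Barriers and periodic approximations}

\subsection{From barriers to stability}

A subspace of $\R^N$ is called rational if it is spanned by integer vectors. We freely change coordinates by elements of $GL(N,\Z)$, which only affects the values of some constants.

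\begin{definition}\label{def:striped}
Let $V$ be a rational subspace with $1\le\dim V\le N-1$. The pair $(F,\Pi)$ is \emph{$V$-striped} if $\Pi\cap V$ is a line and if there are numbers $a^-<a^+$ and $W>0$ and points $z^\pm\in\R^N$ with the following property. For every plane $\Pi'$ close enough to $\Pi$ which contains a unit vector $\theta\in V$, for each sign $\pm$ and for every $z\in z^\pm+V$, there is a path $\gamma:\R\to z+\Pi'$ such that
$$|\gamma(t)-z-t\theta|\le W\ \hbox{ and }\ \pm\big(F(\gamma(t))-a^\pm\big)\ge0\ \hbox{ for all }t\in\R.$$
These paths are called \emph{low barriers} $($sign $-)$ and \emph{high barriers} $($sign $+)$.
\end{definition}

This property persists when $F$ is slightly perturbed in the uniform norm.

We will use several times the following operation, which we call a \emph{shortcut}. Let $g$ be a smooth simple curve on a surface, along which a smooth function $f$ has finitely many zeros, all simple. Suppose that an arc of $\{f=0\}$, made of regular points, leaves $g$, first returns to it from the same side, and cuts off a disc. Replace the part of $g$ which borders this disc, slightly extended, by a nearby parallel copy of the arc lying outside the disc. After smoothing, the new curve has at least two zeros fewer than $g$.

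\begin{proposition}\label{pro:stable}
If $(F,\Pi)$ is $V$-striped and $\dim V=N-1$, then $(F,\Pi)$ is stable.
\end{proposition}

\begin{proof}
Write $V=k^\perp$ with $k$ primitive. Every plane $\Pi'$ close to $\Pi$ meets $V$ along a line $\R\theta$. After moving $a^-$ and $a^+$ slightly towards each other, the barriers of $F$ are barriers for all $F'$ close to $F$. The set $z^\pm+V+\Z^N$ meets any plane $z+\Pi'$ along equally spaced lines parallel to $\theta$, with a spacing which is bounded for $\Pi'$ close to $\Pi$. Each of these lines is followed by a barrier within distance $W$. Since a level set avoids either all low barriers or all high barriers, property~$(i)$ follows.

If $c\in I:=(a^-,a^+)$, then the closed set $\{f=c\}$ separates a low barrier from a high one. By unicoherence of the plane, one of its components does so too. This component is unbounded because both barriers are, which proves~$(ii)$.

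Lastly, let $\gamma$ be an unbounded component of a regular level $\{f=c\}$. Choose a closed strip $\Sigma\subset\Pi'$ parallel to $\theta$ such that $\gamma$ lies in the interior of $z+\Sigma$. Let $Y$ be the closure of $z+\R\theta$ in $\T^N$. Consider all $y\in Y$ and all smooth simple arcs $g$ joining the two sides of $\Sigma$, on which $F'(y+\cdot)-c$ has only simple zeros, none of them at the ends. Such arcs exist for $y=z$ and a suitable $\Sigma$, because $c$ is a regular value. Choose $(y,g)$ with the least number of zeros.

The linear flow is minimal on $Y$. Hence, for a set of $t\in\R$ with bounded gaps, the pair $(z,g+t\theta)$ has the same number of zeros. The curve $\gamma$ meets each of these arcs $z+g+t\theta$ at most once, since otherwise a shortcut would be possible. As $\gamma$ is properly embedded, it crosses each of them exactly once. Keeping a subfamily of disjoint arcs with bounded gaps, we get~$(iii)$.
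\end{proof}


\subsection{Thresholds of periodic functions}

For a smooth function $f$ on a two-dimensional torus, we set
$$\begin{array}{l}
c_-(f)=\inf\big\{c\ |\ \{f<c\}\hbox{ contains a noncontractible loop}\big\},\vspace{3pt}\\
c_+(f)=\sup\big\{c\ |\ \{f>c\}\hbox{ contains a noncontractible loop}\big\}.
\end{array}$$
These are the periodic versions of the thresholds studied in~\cite{D99}. They commute with the addition of constants and are $1$-Lipschitz in the uniform norm.

\begin{lemma}\label{lem:torus}
{\rm(a)} If $c>c_+(f)$, then $\{f<c\}$ contains loops of all homotopy classes, and so does $\{f>c\}$ if $c<c_-(f)$. In particular, $c_-(f)\le c_+(f)$.\par
{\rm(b)} If $c_-(f)<c'<c''<c_+(f)$, then $\{f<c'\}$ and $\{f>c''\}$ contain loops of the same nonzero class.
\end{lemma}

\begin{proof}
Let $c'\in(c_+(f),c)$ be a regular value. All components of $\{f=c'\}$ are contractible, so they bound discs. The complement of these discs is connected and contains loops of all classes. The function $f-c'$ has a constant sign there, which must be negative. The other half of~(a) is symmetric. In~(b), the two sets contain disjoint noncontractible loops. Their classes are then proportional, and we pass to multiples.
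\end{proof}

We now put a striped pair in a convenient position. For each rational subspace $V$, fix a countable dense set $\Theta_V\subset V$ of vectors $\theta$ such that $\R\theta$ is dense in $V/(V\cap\Z^N)$.

\begin{lemma}\label{lem:position}
Let $(F,\Pi)$ be $V$-striped with $p=\dim V\le N-2$, and let $U$ be a neighborhood of $\Pi$. Then there are $\theta\in\Theta_V$ and $v\in\Z^N$, primitive in $\Z^N/(V\cap\Z^N)$, such that $\Pi_\infty=\R\theta+\R v$ belongs to $U$ and such that, for some $a^-<a^+$ and $W>0$,
\begin{equation}\label{B}
\begin{array}{l}
\hbox{for every $z\in\R^N$, every rectangle $[x_1,x_2]\times[-W,W]$ is crossed from left to right}\\
\hbox{by a path on which $F(z+x\theta+hv)\le a^-$ and by a path on which $F(z+x\theta+hv)\ge a^+$.}
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $V=\R^p\times\{0\}$. Choose $r>0$ so that $F$ varies by less than $(a^+-a^-)/3$ over distance $r$, where $a^\pm$ are as in Definition~\ref{def:striped}. Choose a plane $\R\theta+\R w$ close to $\Pi$, where $\theta\in\Theta_V$ and the last $N-p$ coordinates of $w$ are rationally independent. Since $N-p\ge2$, the direction of $w$ is a limit of directions of integer vectors $v$ which are primitive modulo $V$. Far enough along such a sequence, the image of $\R v$ is $r$-dense in $\T^{N-p}$.

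Thus, for every $z$ and each sign, there is $h\in[0,1]$ such that $z+hv$ lies within distance $r$ of $z^\pm+V+\Z^N$. Translating the corresponding barrier into $z+\Pi_\infty$ gives~\eqref{B}, with new constants.
\end{proof}

In the situation of Lemma~\ref{lem:position}, we choose integer coordinates such that $V=\R^p\times\{0\}$ and $v=e_{p+2}$. We write the points of $\T^N$ as $(y,s,h,z'')$, with $y\in\T^p$ and $s,h\in\T$. We then fix vectors $\theta_j\in j^{-1}\Z^p$ converging to $\theta$ as the integer $j$ tends to $+\infty$, and we set
\begin{equation}\label{iota}
\iota_j(x,h)=\big(x\theta_j,\,x/j,\,h,\,0\big),\qquad\Pi_j=\iota_j(\R^2),\qquad T_j=\R^2/(j\Z\times\Z).
\end{equation}
Each function $F(z+\iota_j(\cdot))$ is defined on the torus $T_j$, and $\Pi_j\to\Pi_\infty$.

\begin{proposition}\label{pro:raise}
Assume~\eqref{B} and let $\delta>0$. For $j$ large enough, the following holds. Suppose that, for some $c\in\R$ and $z^\pm\in\R^N$, the subsets
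$$\{F(z^-+\iota_j(\cdot))\le c-3\delta\}\ \hbox{ and }\ \{F(z^++\iota_j(\cdot))\ge c+3\delta\}$$
of $T_j$ contain loops of the same nonzero class $\alpha\in j\Z\times\Z$. Then $(F,\Pi_j)$ is $V'$-striped, where $V'=V+\R\,\iota_j(\alpha)$ has dimension $p+1$.
\end{proposition}

\begin{proof}
Let $a=(a^-+a^+)/2$. We may decrease $\delta$ so that $3\delta<a^+-a$. Choose $r>0$ such that $F$ varies by less than $\delta$ over distance $3r$, and $\ell>0$ such that $\{t\theta\ |\ 0\le t\le\ell\}$ is $r$-dense in $\T^p$. We only construct the low barriers, the high ones being symmetric.

Let $f=F(z^-+\iota_j(\cdot))$, seen on $\R^2$, and let $C$ be the component of $\{f<c-2\delta\}$ which contains a given lift of the first loop. Then $C+\alpha=C$. There is also $\rho>0$, independent of $j$, such that $C$ contains the $\rho$-neighborhood of $C\cap\{f\le c-3\delta\}$.

\smallbreak
{\it Step 1: $C$ meets $C+(t,0)$ whenever $|t|\le\ell$.} We use Hopf's chord theorem~\cite{H}: if a compact connected planar set contains two points which differ by $m\tau$, with $\tau\in\R^2$ and $m$ a positive integer, then it contains two points which differ by $\tau$. Assume by contradiction that $C$ and $C+(t,0)$ are disjoint. As $C$ is path connected, all sets $C+(mt,0)$, $m\in\Z$, are then disjoint. Hence
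\begin{equation}\label{thin}
\hbox{every horizontal line meets $C$ in a set of length at most $\ell$.}
\end{equation}
If $\alpha$ is horizontal, then $C$ has infinite area in some horizontal strip, which contradicts~\eqref{thin}.

Otherwise, the lifted loop contains a path $\gamma$ crossing the strip $\{|h|\le W\}$ from bottom to top. Fix $L>\ell(W+\rho)/\rho$. By~\eqref{B} and~\eqref{iota}, for $j$ large, every rectangle $[x_1,x_1+L]\times[-W,W]$ is crossed from left to right by a path in $\{f<a-3\delta\}$ and by a path in $\{f>a+3\delta\}$. If the horizontal extent of $\gamma$ is less than $L$, then $\gamma$ meets two such paths. The second one shows that $c>a$, so that the first one lies in $C\cap\{f\le c-3\delta\}$. In any case, $C$ contains the $\rho$-neighborhood of a path in $\{|h|\le W\}$ whose horizontal extent is at least $L$. The area of $C\cap\{|h|\le W+\rho\}$ is then at least $2\rho L$, and this contradicts~\eqref{thin} again.

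\smallbreak
{\it Step 2: gluing translates of $C$.} From now on $j$ is fixed, and so large that the points $\iota_j(t,0)$, $0\le t\le\ell$, come within distance $2r$ of every point of $V$ modulo $\Z^N$. Notice that $\Pi_j\cap V'=\R\,\iota_j(\alpha)$. If $\Pi'$ is close to $\Pi_j$ and contains a line of $V'$, then $\Pi'=\iota'(\R^2)$ for a linear map $\iota'$ close to $\iota_j$ such that $\iota'(\alpha)-\iota_j(\alpha)\in V$.

Let $z\in z^-+V'$ and $f'=F(z+\iota'(\cdot))$. There is $\lambda\in[0,1]$ such that all points $z+m\,\iota'(\alpha)$, $m\in\Z$, belong to $z^-+\lambda\,\iota_j(\alpha)+V+\Z^N$. Therefore, given $R>0$, if $\iota'$ is close enough to $\iota_j$, there are $t_m\in[0,\ell]$ such that
\begin{equation}\label{copy}
\big|f'(m\alpha+X)-f(\lambda\alpha+(t_m,0)+X)\big|<\delta\ \hbox{ for all }|X|\le R\hbox{ and }m\in\Z.
\end{equation}
Fix $X_*\in C$ and put
$$C_m=C-\lambda\alpha-(t_m,0),\qquad X_m=X_*+(m-\lambda)\alpha-(t_m,0)\in C_m.$$
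By Step~1, the open set $C_m\cup C_{m+1}$ is connected. The triple $(\lambda,t_m,t_{m+1})$ ranges over a compact set. We can thus choose $R$, independently of $\iota'$, $z$ and $m$, so that $X_m$ is joined to $X_{m+1}$ by a path in $C_m\cup C_{m+1}$ staying within distance $R$ of both $m\alpha$ and $(m+1)\alpha$. By~\eqref{copy}, one has $f'<c-\delta$ on this path. The concatenation of these paths is the required low barrier. In the same way we get high barriers on which $F>c+\delta$.
\end{proof}


\section{A uniform gap in codimension two}

In this section, $N\ge4$ and $p=N-2$. We keep the coordinates $(y,s,h)$ and the notations~\eqref{iota}. We call \emph{leaves} the images in $\T^N$ of the planes parallel to $\Pi_\infty$. Since $p\ge2$, they are injectively immersed cylinders, and each of them lies in a subtorus $\{s=b\}$.

\subsection{General position}

A \emph{tangency} is a point $z$ such that $dF(z)$ vanishes on $\Pi_\infty$. Let $E_0$ be the hyperplane $\{s=0\}$ of $\R^N$, and let $E_1=\R^N$. For $E\in\{E_0,E_1\}$, we call \emph{$E$-balanced set at level $c$} a set $S$ of tangencies, lying on one leaf and in $\{F=c\}$, which is minimal for the property
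$$0\in\mathrm{conv}\,\big\{dF(z)|_E\ |\ z\in S\big\}.$$
By the separation theorem, if a finite set of such tangencies contains no $E$-balanced set, then some vector $\xi\in E$ satisfies $dF(z)\,\xi>0$ at all of its points.

\begin{lemma}\label{lem:generic}
For all $F$ outside a negligible set, the following properties hold:
\begin{itemize}
\item[$(i)$] each leaf contains fewer than $N$ tangencies at each level;
\item[$(ii)$] for all $c$ and $b$, there are at most two $E_0$-balanced sets at level $c$ in $\{s=b\}$, and at most one $E_1$-balanced set at level $c$;
\item[$(iii)$] each point of a balanced set is, for the restriction of $F$ to its leaf, either a nondegenerate critical point or a critical point of type $\pm X_1^2+X_2^3$.
\end{itemize}
\end{lemma}

\begin{proof}
This is a dimension count, as in the multijet transversality theorem. Choose $d$ so that the elements of $\P_d$ realize arbitrary $3$-jets at any $3N$ distinct points, and let $F$ range over a translate of $\P_d$. We describe each failure by finitely many unknowns and by independent equations on the jets of $F$. When the equations outnumber the unknowns, the solutions, with $F$ included among the variables, form countably many manifolds of dimension less than $\dim\P_d$. The corresponding functions $F$ then form a null set. In $C^\infty(\T^N)$ they form an $F_\sigma$ set, since the unknowns range over a $\sigma$-compact space.

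For~$(i)$, a level and $N$ points on one leaf depend on $3N-1$ unknowns, and there are $3N$ equations.

For~$(ii)$, let $D=\dim E-2$. Consider a leaf with $m<N$ tangencies at level $c$, and let $e\ge1$ be the dimension of the space of linear relations between the forms $dF(z)|_E$ at these points. These forms vanish on $\Pi_\infty$, so that $m-e\le D$. Fix $c$, and also $b$ if $E=E_0$. The points then depend on $D+2m$ unknowns and the space of relations on $e(m-e)$ unknowns, while there are $3m+eD$ equations. The excess is
\begin{equation}\label{excess}
m+(e-1)D-e(m-e)\ \ge\ m-(m-e)\ =\ e.
\end{equation}
The excesses of distinct leaves add up. Letting $c$ and $b$ vary, we find that the sum of the numbers $e$ over the leaves is at most $2$ if $E=E_0$, and at most $1$ if $E=E_1$; three leaves suffice to witness a failure. The balanced sets of a leaf correspond to the extreme rays of the cone of nonnegative relations. As $e\le2$, there are at most $e$ such rays, and $(ii)$ follows.

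Finally, the critical $3$-jets excluded in~$(iii)$ form an algebraic set of codimension $2$. They would raise the excess~\eqref{excess} to at least $3$.
\end{proof}

The aim of this section is the following statement.

\begin{proposition}\label{pro:gap}
Assume that $F$ satisfies~\eqref{B} and the conclusions of Lemma~$\ref{lem:generic}$. Then there are trigonometric polynomials $\psi_0,\dots,\psi_{M-1}$ with rational coefficients such that, for all $\e>0$ small enough and all $j$ large enough,
$$\max_{0\le i<M}\Big(c_+\big((F+\e\psi_i)\circ\iota_j\big)-c_-\big((F+\e\psi_i)\circ\iota_j\big)\Big)\ge\frac{\e}{2M}.$$
\end{proposition}


\subsection{Localized perturbations}

We work under the assumptions of Proposition~\ref{pro:gap}. For $\varphi\in C^\infty(\T)$, we define on $T_j$ the function
$$f^j_\varphi(x,h)=F(\iota_j(x,h))+\varphi(x/j).$$

\begin{lemma}\label{lem:local}
For every $(c_0,b)\in\R\times\T$, there is $\eta>0$ such that the following holds for all large $j$. If $|c-c_0|<\eta$, and if $\varphi_1$ and $\varphi_2$ have $C^1$ norms less than $\eta$ and coincide outside $(b-\eta,b+\eta)$, then one cannot have
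\begin{equation}\label{jump}
c_+(f^j_{\varphi_1})<c<c_-(f^j_{\varphi_2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $B=\T^p\times\T$ and $B_b=\T^p\times\{b\}$. The flow $q\mapsto q+x\theta$ on $B$ is minimal on each $B_b$. For $q\in B$, we set
$$f_q(x,h)=F(q+x\theta,h)-c_0,\qquad(x,h)\in\R\times\T,$$
and we say that $q$ is \emph{regular} if $0$ is a regular value of $f_q$. The regular points are dense in each $B_b$. Ind, a critical point of $F|_{\{s=b\}}$ is an $E_0$-balanced set, so that there are at most two of them at level $c_0$. Their orbits are null sets, and Sard's theorem applies away from them.

A \emph{gate} for $q$ is a smooth simple noncontractible loop in $\R\times\T$ on which $f_q$ has only simple zeros. Let $n$ be the least number of zeros of a gate for a point of $B_b$. This number is even, and it is attained by some gate $g$ for some $q_0\in B_b$.

By minimality of the flow, any gate for a point of $B_{b'}$ has, for $j$ large, a horizontal translate in $T_j$ which is located at $x=jb'+O(1)$ and on which $f^j_\varphi-c$ has the same number of zeros. This holds as soon as $\|\varphi\|_{C^1}$ and $|c-c_0|$ are small. By Lemma~\ref{lem:torus}~(a), inequalities~\eqref{jump} imply that
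\begin{equation}\label{all}
\{f_1<0\}\hbox{ and }\{f_2>0\}\hbox{ both contain loops of all classes, where }f_i=f^j_{\varphi_i}-c.
\end{equation}
This is impossible if $T_j$ contains a noncontractible loop on which $f_1$ and $f_2$ coincide and do not vanish. If $n=0$, then $g$ has no zero for the points near $q_0$, in particular for some point of $B_{b'}$ with $b'\ne b$, and the lemma follows. We assume from now on that $n>0$.

\smallbreak
{\it Step 1: labels.} Choose $r>0$ small so that $g$ is a gate with $n$ zeros for all $q$ in the ball $\mathcal B_r\subset B$ of center $q_0$ and radius $r$. The arcs of $g\setminus\{f_q=0\}$ depend continuously on $q$. We label their lifts to $\R^2$ consecutively by $\Z$, and the arcs themselves by $\Z/n\Z$. Fix $t_0>0$ larger than the horizontal extent of $g$. For $t\ge t_0$, let $Q_t$ be the closed annulus between $g$ and $g_t=g+(t,0)$. If $q+t\theta\in\mathcal B_r$, then $g_t$ is a gate for $q$, and it inherits the labels.

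Let $q\in B_b$ be regular, with $q$ and $q+t\theta$ in $\mathcal B_r$. No arc of $\{f_q=0\}$ in $Q_t$ returns to the gate from which it starts, because a shortcut would contradict the definition of $n$. So there are $n$ arcs crossing $Q_t$, and the other components are contractible loops. Hence there is an integer $d(q,t)$ such that, in the lift of $Q_t\setminus\{f_q=0\}$, the component containing the arc $i$ of $g$ contains the arc $i+d(q,t)$ of $g_t$, and no other arc of the two gates.

For any $q$, regular or not, one of the two paths given by~\eqref{B} avoids $\{f_q=0\}$. It crosses $Q_t$ and it persists when $q$ is perturbed. It follows that $d(\cdot,t)$ extends to a locally constant function on the set of all $q\in B_b$ such that $q$ and $q+t\theta$ lie in $\mathcal B_r$. Since the path stays in $\{|h|\le W\}$, one also has $|d|\le d_0$ for an integer $d_0$ independent of $(q,t)$. Clearly
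$$d(q,t+t')=d(q,t)+d(q+t\theta,t')$$
whenever the right-hand side is defined.

Put $r'=r/(2d_0+5)$. We call \emph{cell} a pair $(q,t)$ such that $q\in B_b$, $t\ge t_0$, and both $q$ and $q+t\theta$ lie in $\mathcal B_{r'}$. For a cell, $t\theta$ is within distance $2r'$ of $\Z^p$. The points $q+mt\theta$, $0\le m\le d_0+1$, thus lie on a segment contained in $\mathcal B_r$. Therefore $(d_0+1)\,d(q,t)=d(q,(d_0+1)t)$, and we conclude that
\begin{equation}\label{noshift}
d(q,t)=0\ \hbox{ for every cell.}
\end{equation}
By approximation with regular points, in any cell a path in $Q_t\setminus\{f_q=0\}$ can only join arcs with the same label. We say that a label is \emph{broken} in a cell if no such path joins its two arcs.

\smallbreak
{\it Step 2: at most two labels are ever broken.} We say that $b$ is \emph{locally minimal} if, for all $b'$ close to $b$, every gate for a point of $B_{b'}$ has at least $n$ zeros.

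\begin{claim}\label{claim}
Let $E=E_0$, or let $E=E_1$ and assume that $b$ is locally minimal. Then the number of labels which are broken in a cell is at most the number of $E$-balanced sets at level $c_0$ in the corresponding leaf.
\end{claim}

We postpone the proof of this claim. Let $\Lambda\subset\Z/n\Z$ be the set of labels which are broken in at least one cell, and choose one such cell for each of them. The chosen annuli which lie on the same leaf can be enclosed in the annulus of a single larger cell, whose gates are far from all of them. By~\eqref{noshift} and approximation with regular points, a path which crosses the large annulus with label $i$ and avoids the zero set also crosses each small annulus with label $i$. Thus the labels remain broken in the large cell. Claim~\ref{claim} and Lemma~\ref{lem:generic}~$(ii)$ now give
\begin{equation}\label{Lambda}
|\Lambda|\le2,\ \hbox{ and }\ |\Lambda|\le1\hbox{ if $b$ is locally minimal.}
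\end{equation}

\smallbreak
{\it Step 3: the other labels give long paths in $T_j$.} By minimality of the flow, there is $t_1>t_0$ with the following property. If $\rho>0$ is small and $j$ is large, there are points $x_1<\dots<x_K$ in $[j(b-\rho),j(b+\rho)]$, the first and last ones within distance $t_1$ of the ends of this interval, such that
$$t_0\le x_{m+1}-x_m\le t_1\ \hbox{ and }\ (x_m\theta_j,x_m/j)\in\mathcal B_{r'/4}.$$
Put $q_m=(x_m\theta_j,b)$. The pairs $(q_m,x_{m+1}-x_m)$ belong to a compact set of cells which is independent of $\rho$ and $j$. By compactness, there is $\kappa>0$ such that, in each cell of this set, the two arcs of each label outside $\Lambda$ are joined by a path in $\{|f_q|\ge\kappa\}$. Paths with different labels are disjoint by Step~1.

On these annuli, the functions $f_i(x_m+\cdot,\cdot)$, $i=1,2$, are as close to $f_{q_m}$ in $C^1$ as we wish when $\rho$ and $\eta$ are small and $j$ is large. We fix such a $\rho$, and we join the paths of consecutive cells along the arcs of the gates. This produces $n-|\Lambda|$ disjoint paths from $g_{x_1}$ to $g_{x_K}$, which we call \emph{strands}. Along each strand, $f_1$ and $f_2$ are nonzero and have the same sign. Each strand meets the gates $g_{x_m}$ only in the arcs which carry its label.

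We now choose two loops $g^-$ and $g^+$. If $|\Lambda|\le1$, they are gates $g_{x_m}$ with $x_m/j$ close to $b-\rho/2$ and to $b+\rho/2$. If $|\Lambda|=2$, then~\eqref{Lambda} provides $b'$ with $0<|b'-b|<\rho/2$ and a gate with at most $n-2$ zeros for a point of $B_{b'}$. In that case we use its translate in $T_j$ in place of the loop lying on the same side of $b$. We take $\eta$ so small that $f_1=f_2$ on $g^\pm$ and outside the annulus $A$ which they bound around $x=jb$. In all cases,
\begin{equation}\label{zeros}
f_1\hbox{ has at most }2(n-|\Lambda|)+2\hbox{ zeros on }g^-\cup g^+,\hbox{ all of them simple.}
\end{equation}

\smallbreak
{\it Step 4: conclusion.} Assume~\eqref{all}. If $n=|\Lambda|$, then $n=2$ and one of the loops $g^\pm$ has no zero, which we already know to be impossible.

Otherwise, we extract from each strand a simple piecewise smooth arc crossing $A$. These arcs cut $A$ into $n-|\Lambda|$ discs. On the boundary of each disc, $f_1$ and $f_2$ have the same signs and an even number of zeros. This number is positive, because at least one of the loops $g^\pm$ is a gate $g_{x_m}$, on which the strands end in distinct arcs. By~\eqref{zeros}, each disc has exactly two zeros on its boundary, except for at most one disc which has four. If there is such a disc, draw in it a chord $\sigma^-$ joining the two negative boundary arcs and a chord $\sigma^+$ joining the two positive ones, so that they cross once.

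Take a noncontractible loop $\gamma^-$ in $\{f_1<0\}$, in general position. Each of its passages through a disc can be replaced, with fixed endpoints and without changing its class, by a path in the negative boundary arcs and in $\sigma^-$. Let $\nu^-(\gamma^-)$ be the algebraic number of passages along $\sigma^-$ after this replacement, with $\nu^-=0$ if there is no chord. Proceed in the same way with a noncontractible loop $\gamma^+$ in $\{f_2>0\}$. Since $f_1=f_2$ outside $A$, the two modified loops can only meet at the point $\sigma^-\cap\sigma^+$. For a suitable orientation, their intersection number is therefore
$$\gamma^-\cdot\gamma^+=\nu^-(\gamma^-)\,\nu^+(\gamma^+).$$
By~\eqref{all}, we may let each of $\gamma^-$ and $\gamma^+$ run over a basis of $H_1(T_j)$. The intersection form of the torus would then have rank at most one, which is absurd. This proves the lemma.
\end{proof}

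\begin{proof}[Proof of Claim~$\ref{claim}$]
Let $(q,t)$ be a cell and write $f=f_q$. Select one point in each $E$-balanced set at level $c_0$ which is contained in $Q_t$, and call $P$ the set of selected points. Then $|P|\le2$, and we have to show that at most $|P|$ labels are broken.

By Lemma~\ref{lem:generic}~$(iii)$, the points $z\in P$ have small disjoint open neighborhoods $D_z$ in the interior of $Q_t$, which are discs with boundaries transverse to $\{f=0\}$ and containing no other tangency at level $c_0$. The zero set divides $D_z$ into at most four sectors. When there are four, $z$ is a nondegenerate saddle and the signs alternate. Otherwise there is at most one sector of each sign.

The remaining tangencies at level $c_0$ in $Q_t$ are finitely many and contain no balanced set. Hence some $\xi\in E$ satisfies $dF\,\xi>0$ at all of them. As $dF\,v=0$ at these points, we may assume that $\xi$ has no $h$ component. At all other zeros of $f$ outside the discs, one has $df\ne0$, and the zeros on the gates are simple. A partition of unity thus yields a vector field $Y$ on $Q_t$, tangent to its boundary, such that
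$$dF\,\xi+df\,Y>0\ \hbox{ on }\{f=0\}\setminus\textstyle\bigcup_{z\in P}D_z.$$
For small $\e>0$, choose a regular point $q'=q+\e\xi+O(\e^2)$, with $q'\in B_b$ if $E=E_0$. Let $\tilde f$ be the composition of $f_{q'}$ with the time-$\e$ flow of $Y$. Then $\tilde f=f+\e\,(dF\,\xi+df\,Y)+O(\e^2)$, so that
\begin{equation}\label{inside}
\{\tilde f<0\}\subset\{f<0\}\cup\textstyle\bigcup_{z\in P}D_z.
\end{equation}
Under either assumption of the claim, no shortcut is possible for $q'$. Hence $n$ arcs of $\{\tilde f=0\}$ cross $Q_t$. The labels on both gates match, by~\eqref{noshift} and the persistence of the path given by~\eqref{B}.

Let us lift the picture to the universal cover of $Q_t$. For each $i\in\Z$ whose arc is negative, a component $O_i$ of $\{\tilde f<0\}$ joins the two arcs labeled $i$, and these components are distinct. Take a path in $O_i$ between these arcs. By~\eqref{inside}, it lies in $\{f<0\}$ outside the discs. If a passage through a disc starts and ends in the same negative sector, we replace it by a path in this sector. Otherwise we replace it by a path going from one negative sector to the other through the center. In the latter case $O_i$ contains both negative arcs of $\tilde f$ on the boundary of this lifted disc, so that no other index $i$ uses this center.

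After erasing loops and superfluous visits to the centers, we get simple paths $\Gamma_i$ joining the arcs labeled $i$. They can be chosen so that $\Gamma_{i+n}$ is the image of $\Gamma_i$ under the deck transformation. On $\Gamma_i$ the function $f$ is negative, except at some lifts of points of $P$, where the path goes from a sector to the opposite one. Each point of $P$ is used by at most one negative label modulo $n$, and only one of its lifts lies on a given path. If the label $i$ is broken, then at least one point is used. Repeating the construction with $(-\xi,-Y)$, we get paths with the same properties for the positive labels.

Assume now that more than $|P|$ labels are broken. Then $P\ne\emptyset$. If $|P|=1$, two broken labels of opposite signs use the only point of $P$. If $|P|=2$, two broken labels have the same sign, so that each of them uses exactly one point, and a third broken label of the opposite sign uses one of these points too. In both cases we find two paths $\Gamma_i$ and $\Gamma_{i'}$ of opposite signs which meet at exactly one point and cross there. This is impossible, because their endpoints come in the same order on both gates.
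\end{proof}


\subsection{Proof of Proposition~\ref{pro:gap}}

Apply Lemma~\ref{lem:local} at each point of the compact set $[\min F-1,\max F+1]\times\T$ and extract a finite cover. We get $\eta\in(0,1)$ such that, for all large $j$,
\begin{equation}\label{overlap}
c_-(f^j_{\varphi_2})\le c_+(f^j_{\varphi_1})
\end{equation}
whenever $\varphi_1$ and $\varphi_2$ have $C^1$ norms less than $\eta$ and coincide outside an interval of length $\eta$.

Let $\chi_1,\dots,\chi_M$ be a smooth partition of unity on $\T$, each function being supported in such an interval. For $0\le i\le M$, put $\omega_i=\chi_1+\dots+\chi_i$, so that $\omega_0=0$ and $\omega_M=1$. For $\e>0$ small, \eqref{overlap} gives
$$\e=\sum_{i=0}^{M-1}\Big(c_-(f^j_{\e\omega_{i+1}})-c_-(f^j_{\e\omega_i})\Big)\le\sum_{i=0}^{M-1}\Big(c_+(f^j_{\e\omega_i})-c_-(f^j_{\e\omega_i})\Big).$$
One term of the last sum is thus at least $\e/M$. It remains to choose trigonometric polynomials $\psi_i$ in the variable $s$, with rational coefficients, such that $\|\psi_i-\omega_i\|_\infty\le1/(4M)$, and to use the Lipschitz continuity of $c_\pm$.\hfill\rule{0.5em}{0.5em}


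\section{Density of the stability zones}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
Fix a nonempty open set $U\subset\Gr$. For $1\le p\le N-1$, let $\mathcal S_p$ be the set of functions $F$ such that $(F,\Pi)$ is $V$-striped for some $\Pi\in U$ and some rational subspace $V$ of dimension $p$. Set also $\mathcal S_0=C^\infty(\T^N)$. All these sets are open.

There are only countably many choices for $V$, $\theta\in\Theta_V$, $v$ and the integer coordinates used in Section~3. Let $\mathcal N$ be the union of the corresponding negligible sets given by Lemma~\ref{lem:generic}. We will show that, for $0\le p\le N-2$ and $F\in\mathcal S_p\setminus\mathcal N$,
\begin{equation}\label{next}
\begin{array}{l}
\hbox{there is a finite set $\Psi$ of trigonometric polynomials with rational coefficients such that,}\\
\hbox{for every $\e>0$ small enough, $F+\e\psi\in\mathcal S_{p+1}$ for some $\psi\in\Psi$.}
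\end{array}
\end{equation}

\smallbreak
{\it Step 1: the case $p=0$.} Choose a rational plane in $U$, and integer coordinates in which it is $\R^2\times\{0\}$. Let $\psi=\cos2\pi z_N$. Consider the restrictions of $F+\e\psi$ to the two tori of this direction passing through $0$ and through $e_N/2$. They differ from those of $F$ by the constants $\e$ and $-\e$.

If $c_-<c_+$ on one of these tori, we apply Lemma~\ref{lem:torus}~(b) on it. Otherwise each torus has a single threshold, these two thresholds are distinct for all small $\e>0$, and we apply Lemma~\ref{lem:torus}~(a) on both tori. In either case we find two loops of the same nonzero class $\alpha\in\Z^2\times\{0\}$ such that the maximum of $F+\e\psi$ on the first one is less than its minimum on the second one. Their lifts are periodic paths, which persist in all nearby planes containing $\alpha$. The pair is therefore $\R\alpha$-striped.

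\smallbreak
{\it Step 2: the case $1\le p\le N-3$.} Apply Lemma~\ref{lem:position}. Then $\Pi_j\in U$ for large $j$, and~\eqref{B} holds for all functions close to $F$, with slightly different constants. The function $\psi=\cos2\pi z_N$ is constant on the planes parallel to $\Pi_j$. Along a subsequence, the four thresholds
$$c_\pm\big(F(z+\iota_j(\cdot))\big),\qquad z\in\{0,e_N/2\},$$
converge. We argue with their limits as in Step~1. For every small $\e>0$, we get $\delta>0$ such that $F+\e\psi$ has the two loops required in Proposition~\ref{pro:raise}, for infinitely many $j$. Hence $F+\e\psi\in\mathcal S_{p+1}$.

\smallbreak
{\it Step 3: the case $p=N-2$.} Apply Lemma~\ref{lem:position} and then, since $F\notin\mathcal N$, Proposition~\ref{pro:gap}. For every small $\e>0$, there is an index $i$ such that the two thresholds of $(F+\e\psi_i)\circ\iota_j$ differ by at least $\e/(2M)$ for infinitely many $j$. By Lemma~\ref{lem:torus}~(b) and Proposition~\ref{pro:raise}, one has $F+\e\psi_i\in\mathcal S_{N-1}$. This completes the proof of~\eqref{next}.

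\smallbreak
{\it Step 4: conclusion.} For a nonzero trigonometric polynomial $\psi$, let $A_{p,\psi}$ be the Borel set of functions $F\notin\mathcal S_{p+1}$ such that
$$\limsup_{\e\to0^+}\ \frac1\e\,\big|\{t\in(0,\e)\ |\ F+t\psi\in\mathcal S_{p+1}\}\big|>0.$$
By Lebesgue's density theorem, $A_{p,\psi}$ meets every line of direction $\psi$ in a null set. By Fubini's theorem, it is negligible. Property~\eqref{next} shows that $\mathcal S_p\setminus\mathcal S_{p+1}$ is covered by $\mathcal N$ and countably many sets $A_{p,\psi}$. The complement of $\mathcal S_{N-1}$ is thus negligible.

By Proposition~\ref{pro:stable}, the open set $\{F\ |\ \mathcal Z(F)\cap U\ne\emptyset\}$ contains $\mathcal S_{N-1}$. Letting $U$ run over a countable basis of $\Gr$, we see that the functions for which $\mathcal Z(F)$ is dense form a $G_\delta$ set with a negligible complement. As noted after Definition~\ref{def:null}, such a set is dense.
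\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:families}$]
The set of stable pairs is open by definition, and it is dense by Theorem~\ref{th:main}. For a fixed parameter $u$, the families such that $(F_u,\Pi_u)$ is stable then form an open set. This set is also dense, since we may add a small fixed function to all the functions of a family and apply a small fixed rotation to all its planes. It remains to intersect these sets over a countable dense set of parameters.
\end{proof}


\end{document}
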